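\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bB}{\mathbf B}
\newcommand{\bV}{\mathbf V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ov}{\overline}
\newcommand{\rsc}{\mathrm{sc}}

\begin{document}

\title[Automorphisms in type ${}^2E_6$: a short proof]
{A short proof of the automorphism theorem for twisted Chevalley groups
of type ${}^2E_6$ over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no computer calculation, of the theorem of
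Bunina and Makadiya that twisted Chevalley groups of type ${}^2E_6$ over
local rings with $2$ invertible have only standard automorphisms.
It covers the elementary and full groups, both isogeny types, and every
involution of the ring.
The only elements normalized directly are those of a diagonal group of
order sixteen. These confine the image of a short root element to a Levi
subgroup of type $A_1\times A_1$, and one commutation relation then
returns it to its root subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Bunina and Makadiya \cite{BM} determined the automorphisms of twisted
Chevalley groups of type ${}^2E_6$ over local rings containing $1/2$.
Their work is one of the local inputs for the classification over
arbitrary commutative rings in \cite{BMglobal}.
This paper gives a proof of their main theorem that can be checked by
hand.

The field case goes back to Steinberg and Humphreys
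\cite{Steinberg,Humphreys}, and split $F_4$ over local rings was treated
by Bunina \cite{BuninaF4}.
The argument of \cite{BM} normalizes Weyl elements and root elements by
changes of basis in $\mathrm{GL}_{78}$, and then returns to the group by
correcting a Lie bracket.
It relies on three computer calculations: a Jacobian minor of order
$781$, a determination of invariant tensors, and the solution of
commutation equations in $836$ and $788$ unknowns.
Gvozdevsky \cite{Gvozdevsky} describes abstract isomorphisms for a large
class of isotropic absolutely simple adjoint group schemes. His proof
establishes the smoothness of a scheme of adjusted pinnings by long
commutator calculations. His setting does not include a nontrivial
involution that is trivial on the residue field.

We stay inside the adjoint group scheme and normalize only its diagonal
involutions. This suffices because a short root of $F_4$ is determined,
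up to sign, by its class modulo twice the root lattice.

\medskip
\noindent\textbf{The groups and the main result.}
Throughout, $R$ is a commutative local ring with $2\in R^\times$ and
residue field $k$, and $\theta\colon r\mapsto\ov r$ is an automorphism of
$R$ with $\theta^2=\mathrm{id}$. Its fixed ring is $R_0$, and
$\Aut(R,\theta)$ is its centralizer in $\Aut R$.
Nothing else is assumed about $R$ or $\theta$.

Let $\bG$ and $\bG_{\rsc}$ be the split adjoint and simply connected
group schemes of type $E_6$, with split maximal tori $\bT$ and
$\bT_{\rsc}$. Let $\tau$ be the pinned graph automorphism of order two,
and put
\[
 \sigma=\tau\circ\theta,\qquad
 G=\bG(R)^\sigma,\qquad G_{\rsc}=\bG_{\rsc}(R)^\sigma,\qquad
 T=\bT(R)^\sigma .
\]
The elementary subgroups $E\leq G$ and $E_{\rsc}\leq G_{\rsc}$ are
generated by the relative root elements $y_\alpha(t)$ of
Subsection~\ref{subsec:roots}.
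We write $i_g(x)=gxg^{-1}$, and $f_*$ denotes the entrywise action of a
ring map $f$.
Through the action of $\bG$ on $\bG_{\rsc}$, an element $h\in T$ induces
the \emph{diagonal automorphism} $\Delta_h$ of $G_{\rsc}$, which sends
$y_\alpha(t)$ to $y_\alpha(\alpha(h)t)$.

\begin{maintheorem}[Bunina--Makadiya]
\leavevmode
\begin{enumerate}
\item The rule $(g,f)\mapsto i_g\circ f_*$ maps $G\times\Aut(R,\theta)$
bijectively onto $\Aut E$, and bijectively onto $\Aut G$.
\item We have $G_{\rsc}=E_{\rsc}$. The automorphisms of this group are
exactly the maps $i_x\circ\Delta_h\circ f_*$ with $x\in E_{\rsc}$,
$h\in T$, and $f\in\Aut(R,\theta)$.
\end{enumerate}
\end{maintheorem}

We quote the classical case of fields (Theorem~\ref{thm:field}), the
basic structure of split group schemes, and elementary facts about
flatness. No result of \cite{BM} and no normal-structure theorem over
rings is used.

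\medskip
\noindent\textbf{Outline of the proof.}
Let $\varphi\in\Aut E$. As in \cite{BuninaF4,BM}, the field case lets us
assume that $\varphi$ induces a field automorphism over $k$
(Section~\ref{sec:prep}).

\smallskip
\noindent\emph{1. Normalize the diagonal involutions.}
They form a group $\cD$ of order $16$. After conjugation over a
faithfully flat local extension of $R$, the map $\varphi$ fixes $\cD$
pointwise (Section~\ref{sec:involutions}).

\smallskip
\noindent\emph{2. Locate the root subgroups.}
The image of a short root element now has at most four nonzero root
coordinates in the Gauss decomposition. It commutes with the image of a
neighbouring short root element, and this puts it in its own root
subgroup (Section~\ref{sec:roots}). This step replaces all the
computations of \cite{BM}.

\smallskip
\noindent\emph{3. Descend and read off the coefficients.}
After a torus adjustment the conjugating element is unique, so it lies in
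$G$ (Section~\ref{sec:descent}). What remains is a ring automorphism
(Section~\ref{sec:completion}).

\smallskip
Several ingredients are borrowed.
Starting from commuting involutions is a classical device; see
\cite{GolubchikMikhalev,BuninaF4}.
Step~1 is an instance of the rigidity of groups of multiplicative type
\cite[Exp.~IX and~XI]{SGA3}.
Smoothness and flat descent are applied to abstract isomorphisms in
\cite{Gvozdevsky}, and descent of the conjugating element by uniqueness
is taken from \cite{BM}.
Removing root coordinates by commutation with torus elements is the idea
of the torus witnesses of Segal and Tent \cite{SegalTent}.
The recovery of coefficients follows Steinberg \cite{Steinberg}.

\subsection{Relative roots and relations}
\label{subsec:roots}

Let $\Phi$ be the root system $E_6$, scaled so that $(\alpha,\alpha)=2$,
and let $W$ be its Weyl group. As in \cite{BM}, the Dynkin diagram is the
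chain $\alpha_1,\alpha_2,\alpha_3,\alpha_5,\alpha_6$ with $\alpha_4$
joined to $\alpha_3$. Put $\ov\alpha=\tau\alpha$ and
$[\alpha]=(\alpha+\ov\alpha)/2$.
The vectors $[\alpha]$ form a root system $\Phi_\rho$ of type $F_4$, and
the fibres of $\alpha\mapsto[\alpha]$ are the $\tau$-orbits.

Call $\alpha$ \emph{fixed} if $\ov\alpha=\alpha$, and \emph{paired}
otherwise. In the first case $[\alpha]$ is long, of square length $2$.
In the second, $(\alpha,\ov\alpha)=0$ and $[\alpha]$ is short, of square
length $1$.

Let $s_i$ be the simple reflections. The group $W^\tau$ is generated by
$s_1s_6$, $s_2s_5$, $s_3$, $s_4$ and acts on $\Phi_\rho$ as $W(F_4)$; see
\cite[\S11]{Steinberg}. It is therefore transitive on the fixed roots.
Since $s_3s_2s_5s_3(\alpha_2)=\ov\alpha_2$, it is also transitive on the
paired roots.

We regard $\bG$ as a closed subgroup scheme of $\mathrm{GL}(L)$, where
$L$ is the Chevalley lattice with root vectors $e_\alpha$. The Chevalley
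basis is chosen so that $\tau(x_\alpha(t))=x_{\ov\alpha}(t)$ for all
$\alpha$ \cite[Proposition~3.1]{AbeTwisted}. The structure constants
$N_{\beta,\gamma}=\pm1$ then satisfy
$N_{\ov\beta,\ov\gamma}=N_{\beta,\gamma}$. In either isogeny type, put
\[
 y_\alpha(t)=
 \begin{cases}
  x_\alpha(t), & \alpha\text{ fixed},\ t\in R_0,\\
  x_\alpha(t)x_{\ov\alpha}(\ov t), & \alpha\text{ paired},\ t\in R.
 \end{cases}
\]
For a ring $A$, let $\bV_\alpha(A)$ be the abelian group generated by all
$x_\alpha(a)$ and $x_{\ov\alpha}(a)$ with $a\in A$. Up to sign, the one
or two parameters of an element of $\bV_\alpha(A)$ occur among its matrix
entries on $L$.

For a unit parameter $t$, set
$w_\alpha(t)=y_\alpha(t)y_{-\alpha}(-t^{-1})y_\alpha(t)$.
Each $w\in W^\tau$ is represented by a word $n$ in
$w_{\alpha_1}(1),\dots,w_{\alpha_4}(1)$, and
\begin{equation}\label{eq:weyl}
 n\,y_\alpha(t)\,n^{-1}=y_{w\alpha}(\pm t),
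\end{equation}
with a sign that does not depend on $t$.

\begin{lemma}[Commutator relations]\label{lem:relations}
\leavevmode
\begin{enumerate}
\item Every root can be written as $\beta+\gamma$, where the three roots
$\beta,\gamma,\beta+\gamma$ are all fixed or all paired. For every such
triple,
\begin{equation}\label{eq:A2}
 [y_\beta(t),y_\gamma(u)]=y_{\beta+\gamma}(N_{\beta,\gamma}tu).
\end{equation}
In the paired case, $\beta$ and $\gamma$ are orthogonal to $\ov\beta$ and
$\ov\gamma$.
\item Every fixed root $\alpha$ can be written as $\beta+\gamma$ with
$\beta,\gamma$ paired. Then
$[\bV_\beta(A),\bV_\gamma(A)]\subseteq\bV_\alpha(A)$ for every ring $A$,
and $y_\alpha(s)=[y_\beta(s),y_\gamma(N_{\beta,\gamma}/2)]$ for
$s\in R_0$.
\end{enumerate}
In particular, $E$ and $E_{\rsc}$ are perfect and are generated by the
elements $y_\beta(t)$ with $\beta$ paired.
\end{lemma}

\begin{proof}
By transitivity, the decompositions are translates of
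$\alpha_3+\alpha_4$, $\alpha_1+\alpha_2$, and
$\alpha_2+(\alpha_3+\alpha_5)$. For three fixed roots, \eqref{eq:A2} is
the Chevalley commutator formula.

If $\beta,\gamma$ are paired, then
$(\beta+\gamma,\ov\beta+\ov\gamma)=2(\beta,\ov\gamma)$.
When $\beta+\gamma$ is paired, this gives $(\beta,\ov\gamma)=0$. We then
have two commuting subgroups of type $A_2$, and \eqref{eq:A2} follows.
When $\alpha=\beta+\gamma$ is fixed, it gives $(\beta,\ov\gamma)=1$.
Among the root subgroups for $\beta,\ov\beta,\gamma,\ov\gamma,\alpha$,
only the pairs $\beta,\gamma$ and $\ov\beta,\ov\gamma$ then fail to
commute. Hence
\[
 [x_\beta(a)x_{\ov\beta}(a'),\,x_\gamma(b)x_{\ov\gamma}(b')]
   =x_\alpha\bigl(N_{\beta,\gamma}(ab+a'b')\bigr),
\]
which proves (2).
\end{proof}

\subsection{Diagonal involutions and Gauss coordinates}

The lattice $P=\Z\Phi_\rho$ is $\Z^4\cup(\Z+\frac12)^4$ in orthonormal
coordinates, so its nonzero vectors have length at least $1$.
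Composition with $\alpha\mapsto[\alpha]$ identifies
\[
 \cD:=\operatorname{Hom}(P,\{\pm1\})
\]
with a subgroup of $\bT(\Z)$ of order $16$. We use the same letter for
its image over any ring containing $1/2$.
The element $w_\alpha(1)^2$ is the character
$\lambda\mapsto(-1)^{\langle\lambda,[\alpha]^\vee\rangle}$.
These characters generate $\cD$, because the Cartan matrix of $F_4$ has
determinant $1$. Thus $\cD\leq E$.

\begin{lemma}[Separation of roots]\label{lem:separation}
No root is trivial on $\cD$. If $\beta$ is paired and
$\alpha\notin\{\pm\beta,\pm\ov\beta\}$, then some $d\in\cD$ has
$\beta(d)=1$ and $\alpha(d)=-1$.
\end{lemma}

\begin{proof}
Nonzero vectors of $2P$ have square length at least $4$, so no relative
root lies in $2P$. Put $\lambda=[\alpha]$ and $\mu=[\beta]$. If
$\lambda\equiv\mu\pmod{2P}$, then $\lambda\pm\mu$ are nonzero vectors of
$2P$, and
\[
 8\leq|\lambda+\mu|^2+|\lambda-\mu|^2=2|\lambda|^2+2|\mu|^2\leq6.
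\]
This is absurd. So $\lambda$ and $\mu$ are distinct and nonzero in
$P/2P$, and hence linearly independent over $\mathbb F_2$.
\end{proof}

Choose a positive system and an ordering of the roots. In either isogeny
type, the product map
\[
 \bigl((c_\alpha),h\bigr)\longmapsto
 \prod_{\alpha<0}x_\alpha(c_\alpha)\cdot h\cdot
 \prod_{\alpha>0}x_\alpha(c_\alpha)
\]
is an isomorphism onto an open subscheme $\Omega=\bU^-\bT\bU^+$, the big
cell \cite[Theorem~5.1.13]{Conrad}. We call the $c_\alpha$ the
\emph{Gauss coordinates} and put $\bB=\bT\bU^+$.
Unless stated otherwise, the positive system is the standard one.

\begin{lemma}[Gauss coordinates]\label{lem:gauss}
Let $S$ be a local ring with $2\in S^\times$, and let $z$ be an $S$-point
of the group whose reduction lies in the big cell. Then $z\in\Omega(S)$.
If $z$ commutes with a torus element $d$ and $\alpha(d)=-1$, then
$c_\alpha(z)=0$.
\end{lemma}

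\begin{proof}
The only open subset of $\operatorname{Spec}S$ containing the closed
point is the whole spectrum. Conjugation by $d$ multiplies $c_\alpha$ by
$\alpha(d)$, so $2c_\alpha(z)=0$.
\end{proof}

\section{Preparations over local rings}
\label{sec:prep}

We factor the full groups and reduce an automorphism to the residue
field. The results of this section are known
\cite{AbeLocal,Suzuki,GM}, but over a local ring they have short direct
proofs. We write $\pi$ for reduction to the residue field. The groups
over $k$, with the induced involution, are $G_k$, $E_k$, and $T_k$.

\subsection{Factorization}

Put $U^\pm=\bU^\pm(R)^\sigma$. Order the roots so that $\alpha$ and
$\ov\alpha$ are adjacent. Uniqueness of the Gauss coordinates shows that
$U^\pm$ consists of products of elements $y_\alpha(t)$ with
$\pm\alpha>0$, and that
\begin{equation}\label{eq:fixedcell}
 G\cap\Omega(R)=U^-TU^+.
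\end{equation}
The same holds in the simply connected group. The next argument also
appears, for triality, in \cite{BBM}.

\begin{lemma}[Factorization]\label{lem:factor}
We have $G=ET$, $E=[G,G]$, and $G_{\rsc}=E_{\rsc}$. The maps $E\to E_k$
and $G\to G_k$ are onto.
\end{lemma}

\begin{proof}
For $g\in G$, the Bruhat cell $\bB(k)w\bB(k)$ containing $\pi(g)$ is
$\sigma$-stable, so $w\in W^\tau$. Let $n\in E$ represent $w$. The cell
is contained in $n\Omega(k)$. By Lemma~\ref{lem:gauss} and
\eqref{eq:fixedcell}, $n^{-1}g\in U^-TU^+$.
As $T$ normalizes each relative root subgroup, $G=ET$. Hence $E$ is
normal, $G/E$ is abelian, and perfectness gives $E=[G,G]$.

In the same way $G_{\rsc}=E_{\rsc}\,\bT_{\rsc}(R)^\sigma$. The simple
coroots are a $\tau$-stable basis of the cocharacters of $\bT_{\rsc}$.
So $\bT_{\rsc}(R)^\sigma$ is generated by the elements
$w_{\alpha_i}(t)w_{\alpha_i}(1)^{-1}$, which lie in $E_{\rsc}$.

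A fixed element of $k$ with lift $r$ has the lift $(r+\ov r)/2\in R_0$.
Hence all root parameters lift. An element $h\in T$ is freely specified
by $\alpha_1(h),\alpha_2(h)\in R^\times$ and
$\alpha_3(h),\alpha_4(h)\in R_0^\times$, so $T\to T_k$ is onto as well.
Finally, $G_k=E_kT_k$.
\end{proof}

\subsection{Reduction to the residue field}

The classical input is the following.

\begin{theorem}[Steinberg, Humphreys]\label{thm:field}
Let $k$ be a field of characteristic different from $2$, with an
automorphism $\theta$ of order at most $2$. Then $E_k$ is simple, and
each of its automorphisms is $i_u\circ f_*$ for some $u\in G_k$ and
$f\in\Aut(k,\theta)$.
\end{theorem}

For $\theta\neq\mathrm{id}$, see \cite[Theorems~34 and~36]{Steinberg}.
For $\theta=\mathrm{id}$, the group $E_k$ is the Chevalley group
$F_4(k)$; see \cite[Theorems~5 and~30]{Steinberg} and \cite{Humphreys}.
It has no graph automorphism in these characteristics. In both cases the
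diagonal automorphisms are the conjugations by elements of $T_k$.

\begin{proposition}[Reduction]\label{prop:reduction}
For every $\varphi\in\Aut E$ there are $u\in G$ and
$f_0\in\Aut(k,\theta)$ such that $\varphi_1=i_u^{-1}\circ\varphi$
satisfies $\pi\circ\varphi_1=(f_0)_*\circ\pi$.
\end{proposition}

\begin{proof}
We first show that $\ker\pi$ contains every proper normal subgroup of
$E$, adapting the simplicity argument of Tits \cite{Tits}.
Let $K\lhd E$ with $\pi(K)\neq1$. Then $\pi(K)=E_k$.
Let $n\in E$ represent the longest element of $W$, and choose $g\in K$
with $\pi(g)=\pi(n)$. By Lemma~\ref{lem:gauss} and \eqref{eq:fixedcell},
\[
 g\in nU^-TU^+=U^+nTU^+.
\]
Hence $n\in BK$, where $B=E\cap TU^+$ is solvable. The subgroup $BK$
contains $U^+$ and $nU^+n^{-1}=U^-$, so it is $E$.
Thus $E/K$ is both solvable and perfect, and $K=E$.

It follows that $\ker\pi$ is characteristic in $E$, and $\varphi$ induces
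an automorphism of $E_k$. Apply Theorem~\ref{thm:field} and lift the
conjugating element by Lemma~\ref{lem:factor}.
\end{proof}

\section{Normalization of the diagonal involutions}
\label{sec:involutions}

Since $(f_0)_*$ fixes $\cD$, we have $\pi(\varphi_1(d))=\pi(d)$ for
$d\in\cD$. We turn these congruences into equalities by a conjugation in
$\bG$ over an extension of $R$. The involution $\theta$ need not be
extended.

\begin{proposition}[Diagonal normalization]\label{prop:involutions}
There are a faithfully flat local $R$-algebra $S$ with residue field $k$
and an element $g\in\bG(S)$ with $\pi(g)=1$ such that
\begin{equation}\label{eq:transporter}
 g^{-1}\varphi_1(d)g=d\qquad(d\in\cD).
\end{equation}
\end{proposition}

\begin{proof}
The equations \eqref{eq:transporter} define a finitely presented closed
subscheme $\mathbf X$ of $\bG_R$. We check that it is smooth over $R$ by
the infinitesimal lifting criterion \cite[Tag~00TN]{Stacks}.

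Let $A$ be an $R$-algebra with an ideal $I$ such that $I^2=0$. As $\bG$
is smooth, a point of $\mathbf X(A/I)$ lifts to some $a\in\bG(A)$.
The elements $c(d)=a^{-1}\varphi_1(d)a\,d^{-1}$ lie in
\[
 M=\ker\bigl(\bG(A)\to\bG(A/I)\bigr)
   \simeq\operatorname{Lie}(\bG)\otimes_\Z I.
\]
This is a $\Z[1/2]$-module on which $\cD$ acts by conjugation. In
additive notation, $c(dd')=c(d)+d\cdot c(d')$. Averaging over $d'$ gives
\[
 c(d)=m-d\cdot m,\qquad m=\frac1{16}\sum_{d'\in\cD}c(d').
\]
In multiplicative notation this says $a^{-1}\varphi_1(d)a=mdm^{-1}$.
So $am\in\mathbf X(A)$ is the required lift.

Thus $\mathbf X$ is smooth, and hence flat, over $R$. The identity of
$\bG(k)$ is a $k$-point of $\mathbf X$. Let $S$ be the local ring of
$\mathbf X$ at this point, and let $g\in\mathbf X(S)$ be the tautological
point. The map $R\to S$ is flat and local, so it is faithfully flat
\cite[Tag~00HR]{Stacks}.
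\end{proof}

\section{The images of the root subgroups}
\label{sec:roots}

With $S$ and $g$ as above, the homomorphism
$\psi=i_g^{-1}\circ\varphi_1\colon E\to\bG(S)$ satisfies
\[
 \psi(d)=d\quad(d\in\cD),\qquad \pi\circ\psi=(f_0)_*\circ\pi.
\]
These two properties already force $\psi$ to respect all root subgroups.

\begin{proposition}[Preservation of root subgroups]\label{prop:roots}
For every root $\alpha$ and every parameter $t$, we have
$\psi(y_\alpha(t))\in\bV_\alpha(S)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:relations}(2), it is enough to treat a paired root
$\beta$. Put $X=\psi(y_\beta(t))$.

\smallskip
\noindent\emph{1. Restrict the Gauss coordinates.}
Use a positive system containing $\beta$ and $\ov\beta$. The reduction of
$X$ lies in $\bV_\beta(k)$, and so in the big cell. Also, $X$ commutes
with every $d\in\cD$ such that $\beta(d)=1$, because $y_\beta(t)$ does.
Lemmas~\ref{lem:separation} and~\ref{lem:gauss} give
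\[
 X=a_-ha_+,\qquad a_\pm\in\bV_{\pm\beta}(S),\quad h\in\bT(S),\quad
 \pi(h)=1.
\]

By Lemma~\ref{lem:relations}(1), write $\beta=\gamma+\delta$ with
$\gamma,\delta$ paired. The roots $\beta,\gamma,\delta$ are then
orthogonal to $\ov\beta,\ov\gamma,\ov\delta$. The same reasoning applied
to $Y=\psi(y_\gamma(1))$ gives
\[
 Y=b_-h'b_+,\qquad b_\pm\in\bV_{\pm\gamma}(S),\quad h'\in\bT(S),\quad
 \pi(b_+)=y_\gamma(1).
\]
In particular, both parameters of $b_+$ are units.
Since $(\beta,\gamma)=1$ and $(\beta,\ov\gamma)=0$, the groups
$\bV_\beta$ and $\bV_\gamma$ commute. Hence $XY=YX$.

\smallskip
\noindent\emph{2. Show that $a_-=1$.}
Put $v=\gamma-\delta+\ov\gamma-\ov\delta$. Grade $L\otimes S$ by giving
$e_\alpha$ degree $(\alpha,v)$ and the Cartan part degree $0$.
The roots $\pm\beta,\pm\ov\beta$ have degree $0$, while
$\gamma,\ov\gamma,-\delta,-\ov\delta$ have degree $3$.
For this grading, $X$ and $h'$ are block diagonal, $b_+$ is block upper
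unitriangular, and $b_-$ is block lower unitriangular. Thus
\[
 b_-\,h'\,b_+=Y=XYX^{-1}=(Xb_-X^{-1})(Xh'X^{-1})(Xb_+X^{-1})
\]
gives two block lower--diagonal--upper factorizations of $Y$. Such a
factorization is unique, so $Xb_+X^{-1}=b_+$.

Now $a_+$ commutes with $b_+$, and
$hb_+h^{-1}=x_\gamma(r)x_{\ov\gamma}(r')$ with $r,r'\in S^\times$.
Write $a_-=x_{-\beta}(c)x_{-\ov\beta}(c')$. As $\gamma-\beta=-\delta$,
the commutator formula gives
\[
 b_+=Xb_+X^{-1}
 =x_{-\delta}(\pm cr)\,x_{-\ov\delta}(\pm c'r')\,
  x_\gamma(r)\,x_{\ov\gamma}(r').
\]
The four roots on the right are distinct and have positive degree, so
they lie in a common positive system. Since $b_+\in\bV_\gamma(S)$,
comparing Gauss coordinates gives $cr=c'r'=0$. Hence $a_-=1$.

\smallskip
\noindent\emph{3. Show that $h=1$.}
Choose $d\in\cD$ with $\beta(d)=-1$. It inverts $y_\beta(t)$, so it
inverts $X=ha_+$. Comparing torus parts gives $h^2=1$.
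For each root $\alpha$, we get $(\alpha(h)-1)(\alpha(h)+1)=0$. The second
factor has residue $2$ and is a unit. So all roots are trivial on $h$,
and $h=1$ because $\bG$ is adjoint.
\end{proof}

\section{Descent of the conjugating element}
\label{sec:descent}

We now bring the conjugating element back to $G$. The finite set
\[
 \cF=\cD\cup\{y_{\alpha_1}(1),y_{\alpha_2}(1),y_{\alpha_3}(1),
              y_{\alpha_4}(1)\}
\]
is defined over $\Z$, so it makes sense in $\bG(A)$ for every ring $A$.
The next lemma is a variant of the frame-centralizer lemma of \cite{BM}.
We prove it by Steinberg's argument that a regular unipotent element lies
in only one Borel subgroup \cite[\S3]{SteinbergRegular}.

\begin{lemma}[The centralizer]\label{lem:centralizer}
For every commutative ring $A$ with $2\in A^\times$, the centralizer of
$\cF$ in $\bG(A)$ is trivial.
\end{lemma}

\begin{proof}
Let $z$ centralize $\cF$. The equality $z=1$ can be tested locally, so
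let $A$ be local with residue field $F$.
Write $\pi(z)=b_1nb_2$, where $b_1,b_2\in\bB(F)$ and $n$ represents
$w\in W$. Put $u=y_{\alpha_1}(1)\cdots y_{\alpha_4}(1)\in\bU^+(F)$ and
$u'=b_2ub_2^{-1}$. All six simple-root coordinates of $u$, and hence of
$u'$, are nonzero.

Since $\pi(z)$ commutes with $u$, we have
$nu'n^{-1}=b_1^{-1}ub_1\in\bU^+(F)$. The group $\bU^+\cap n^{-1}\bU^+n$
is the product of the root subgroups with $\alpha>0$ and $w\alpha>0$.
So $w\alpha_i>0$ for every $i$, and $w=1$.

Thus $\pi(z)\in\bB(F)\subseteq\Omega(F)$. As $z$ commutes with $\cD$,
Lemmas~\ref{lem:separation} and~\ref{lem:gauss} give $z\in\bT(A)$.
Commutation with the other elements of $\cF$ gives $\alpha_i(z)=1$ for
$1\leq i\leq6$. Hence $z=1$.
\end{proof}

\begin{proposition}[Descent]\label{prop:descent}
There is $g_1\in G$ such that the automorphism
$\varphi_2=i_{g_1}^{-1}\circ\varphi_1$ of $E$ fixes $\cF$ pointwise and
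maps each relative root subgroup $\{y_\alpha(t)\}$ into itself.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:roots}, the four elements
$\psi(y_{\alpha_i}(1))$ are described by six parameters
$c_1,\dots,c_6\in S$, one for each simple root of $\Phi$. All have
residue $1$. Let $h\in\bT(S)$ be given by $\alpha_i(h)=c_i$, and put
$g_1=gh$. Since $h$ commutes with $\cD$,
\begin{equation}\label{eq:frame}
 \varphi_1(a)=g_1ag_1^{-1}\qquad(a\in\cF).
\end{equation}

Both $a$ and $\varphi_1(a)$ are defined over $R$. So the two images of
$g_1$ in $\bG(S\otimes_RS)$ both satisfy \eqref{eq:frame}, and they are
equal by Lemma~\ref{lem:centralizer}.
By faithful flatness, $R$ is the equalizer of
$S\rightrightarrows S\otimes_RS$ \cite[Tag~023M]{Stacks}. As $\bG$ is
affine, $g_1\in\bG(R)$.
The elements $a$ and $\varphi_1(a)$ are $\sigma$-fixed, so $\sigma(g_1)$
also satisfies \eqref{eq:frame}. The same lemma gives $\sigma(g_1)=g_1$,
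that is, $g_1\in G$.

Finally, $\varphi_2=i_h^{-1}\circ\psi$ maps $y_\alpha(t)$ into
$G\cap\bV_\alpha(S)$. The parameters of an element of this intersection
are matrix entries up to sign, so they lie in $R$. Being $\sigma$-fixed,
the element is of the form $y_\alpha(t')$.
\end{proof}

\section{Root parameters and completion}
\label{sec:completion}

It remains to identify $\varphi_2$ with a ring automorphism and to pass
from $E$ to the other groups.

\subsection{The coefficient map}

\begin{proposition}[Coefficients]\label{prop:coefficients}
We have $\varphi_2=f_*$ for some $f\in\Aut(R,\theta)$.
\end{proposition}

\begin{proof}
Write $\varphi_2(y_\alpha(t))=y_\alpha(f_\alpha(t))$. Each $f_\alpha$ is
additive, and $f_\alpha(1)=1$ for simple $\alpha$. For the triples of
Lemma~\ref{lem:relations}(1), relation \eqref{eq:A2} gives
\begin{equation}\label{eq:mult}
 f_{\beta+\gamma}(tu)=f_\beta(t)f_\gamma(u).
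\end{equation}
Let $\{\beta,\gamma\}$ be $\{\alpha_1,\alpha_2\}$ or
$\{\alpha_3,\alpha_4\}$. Then $f_{\beta+\gamma}(1)=1$. Applying
\eqref{eq:mult} to $\gamma=(\beta+\gamma)+(-\beta)$ gives
$f_{-\beta}(1)=1$. Hence $\varphi_2$ fixes
$w_{\alpha_1}(1),\dots,w_{\alpha_4}(1)$.

By \eqref{eq:weyl} and transitivity, the maps $f_\beta$ for all paired
$\beta$ coincide with one map $f\colon R\to R$. It is a unital ring
homomorphism by \eqref{eq:mult}. The identity
$y_{\ov\beta}(\ov t)=y_\beta(t)$ gives $f(\ov t)=\ov{f(t)}$.
So $\varphi_2$ and $f_*$ agree on the elements $y_\beta(t)$ with $\beta$
paired, and these generate $E$.

The map $f$ is injective because $\varphi_2$ is. All matrices in
$E=f_*(E)$ have entries in $f(R)$, and every $t\in R$ is, up to sign, an
entry of $y_\beta(t)$. Hence $f$ is onto.
\end{proof}

\subsection{The adjoint groups}

\begin{proof}[Proof of Theorem~A\textup{(1)}]
Each map $i_g\circ f_*$ is an automorphism of $G$ and preserves
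$E=[G,G]$. For $\varphi\in\Aut E$, Propositions~\ref{prop:reduction},
\ref{prop:descent}, and~\ref{prop:coefficients} give
$\varphi=i_{ug_1}\circ f_*$.

Suppose that $i_g\circ f_*=i_{g'}\circ f'_*$ on $E$. Ring automorphisms
fix $\cF$, so $g=g'$ by Lemma~\ref{lem:centralizer}. Evaluating on
$y_\beta(t)$ with $\beta$ paired then gives $f=f'$.

An automorphism of $G$ preserves $E$. After composing it with the inverse
of some $i_g\circ f_*$, we obtain an automorphism $\xi$ of $G$ that is
the identity on $E$. For $a\in G$ and $e\in E$, we have
$\xi(a)e\xi(a)^{-1}=\xi(aea^{-1})=aea^{-1}$. So $a^{-1}\xi(a)$
centralizes $\cF$, and $\xi(a)=a$.
\end{proof}

\subsection{The simply connected group}

\begin{proof}[Proof of Theorem~A\textup{(2)}]
Lemma~\ref{lem:factor} gives $G_{\rsc}=E_{\rsc}$, and the listed maps are
clearly automorphisms.
The central isogeny induces a surjection $\kappa\colon E_{\rsc}\to E$
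with central kernel. Since $E$ has trivial centre by
Lemma~\ref{lem:centralizer}, this kernel is the whole centre of
$E_{\rsc}$.

Hence $\varphi\in\Aut E_{\rsc}$ induces an automorphism $i_g\circ f_*$ of
$E$. By Lemma~\ref{lem:factor}, write $g=\kappa(x)h$ with $x\in E_{\rsc}$
and $h\in T$. The automorphisms $\varphi$ and
$i_x\circ\Delta_h\circ f_*$ agree modulo the centre, so they agree on
commutators. As $E_{\rsc}$ is perfect, they are equal.
\end{proof}

In \cite{BM}, a diagonal automorphism is realized as conjugation by a
$\sigma$-fixed point of $\bT_{\rsc}$ over an extension of $R$. This gives
the same maps $\Delta_h$. Indeed, the coordinate ring of the fibre of
$\bT_{\rsc}\to\bT$ over $h$ is free of rank three over $R$ and inherits
the involution, and its tautological point is a $\sigma$-fixed lift
of~$h$.

\end{document}
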